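\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathfrak d}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ee}{\mathrm e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\dom}{\operatorname{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A short proof of localization for quantum graphs with a random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
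\maketitle

\begin{abstract}
Schubert proved by multiscale analysis that random Schr\"odinger operators on metric graphs of polynomial growth, with general local vertex conditions, have pure point spectrum and polynomially decaying eigenfunctions near the ground state energy. We give a short proof that works directly on the infinite graph. It combines a weighted energy estimate with averages over one coupling constant at a time, and the resolvent bound needed for these averages comes from the pigeonhole principle. The proof gives exponential decay of all eigenfunctions in the interval, under a weaker assumption on the disorder.

\medskip\noindent
MSC 2020: 82B44, 81Q10, 81Q35, 47B80

\noindent
Keywords: Anderson localization, quantum graphs, fractional moments, Agmon estimate
\end{abstract}

\section{Introduction}

Disorder can trap a quantum particle that would travel freely through a crystal \cite{And58}. In spectral terms, a random Hamiltonian may have only eigenvalues, with rapidly decaying eigenfunctions, in a whole range of energies. We study this effect on quantum graphs, which describe networks of thin wires. Each edge carries an independent random potential. Neither the graph nor the boundary conditions at its vertices need to have any symmetry.

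Beyond one dimension, localization is usually proved by the multiscale analysis of Fr\"ohlich and Spencer \cite{FS83} or by the fractional moment method of Aizenman and Molchanov \cite{AM93}. The known results for quantum graphs include localization for
\begin{enumerate}
\item the cubic lattice with random potentials \cite{EHS07,Sab14}, random vertex couplings \cite{KP08} or random edge lengths \cite{KP09}, see also \cite{MS26},
\item random radial trees \cite{HP09},
\item all graphs of uniform polynomial growth with edge lengths bounded above and below, local lower bounded boundary conditions and an alloy-type potential. This is the theorem of Schubert \cite[Theorem 11.4]{Sch12}.
\end{enumerate}
Our aim is a simple proof of the last result. The only earlier proof we know in this generality is Schubert's. It is a multiscale induction over coverings by balls, with Combes--Thomas, Wegner, Weyl and initial scale estimates, a geometric resolvent inequality and generalized eigenfunctions as input.

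Closest to our method is the work of Boutet de Monvel, Naboko, Stollmann and Stolz \cite{BNSS06} on $\mathbb R^d$, which shortens the continuum fractional moment method of \cite{AENSS06} at the bottom of the spectrum. It uses finite volume restrictions, an initial scale estimate, geometric decoupling, and a weak $L^1$ theorem for maximally dissipative operators that rests on the vector-valued Hilbert transform. Finite volume criteria also underlie the fractional moment proofs in \cite{KP08} and, for discrete graphs of regular polynomial growth, in \cite{SWZ26}.

We use none of these tools. The proof has three parts.
\begin{enumerate}
\item[\textcircled{\scriptsize 1}] A weighted energy estimate bounds the resolvent on any edge by its size on the rare edges where the potential is almost minimal.
\item[\textcircled{\scriptsize 2}] Averaging over the coupling constant of such an edge produces a small factor. Together with \textcircled{\scriptsize 1} this gives exponential decay of a fractional moment of the resolvent.
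\item[\textcircled{\scriptsize 3}] Spectral averaging turns this decay into localization.
\end{enumerate}
The estimate in \textcircled{\scriptsize 1} is an instance of Agmon's method \cite{Agm82}. The way the inequality is closed in \textcircled{\scriptsize 2} comes from the lattice arguments of \cite{AM93,Aiz94}, and comparing with a resampled coupling constant is a device of \cite{AENSS06,BNSS06}. Part \textcircled{\scriptsize 3} is a version of the argument of Simon and Wolff \cite{SW86}, extended beyond rank one in \cite{How87,KS87,CH94}; see \cite{GS19} for a real-variable treatment. Our contribution is the pigeonhole proof of the weak $L^1$ bound in lemma \ref{lem:weak}, and the observation that with \textcircled{\scriptsize 1} this bound on a single edge is enough.

The outcome is theorem \ref{thm:main}. It contains Schubert's theorem, improves polynomial to exponential decay, and relaxes the condition $\tau>\frac{3d}2-1$ on the disorder to $\tau>\frac d2$. Apart from the construction of the Laplacian we use only textbook analysis.

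Section \ref{sec:model} describes the model. Part \textcircled{\scriptsize 1} is section \ref{sec:agmon}. Section \ref{sec:avg} collects the averaging estimates, section \ref{sec:fm} completes \textcircled{\scriptsize 2}, and section \ref{sec:loc} proves the main theorem. The last section has comments and an example.

\medskip\noindent
\textbf{Notation.} The following symbols recur.

\smallskip\noindent
\begin{tabular}{lll}
$\dd(x,y)$, $\chi_x$ & distance of edges, indicator of an edge & section \ref{sub:graph}\\
$H^{P,L}$, $\hh$ & Laplacian and its form & theorem \ref{thm:sa}\\
$H(\omega)$, $\sigma_0$ & random operator, ground state energy & section \ref{sub:op}\\
$R(z)$, $G(x,y)$ & resolvent, its norm between two edges & equation \eqref{eq:G}
\end{tabular}

\section{The model}\label{sec:model}

\subsection{Metric graphs}\label{sub:graph}

Let $\Gamma$ be an infinite connected metric graph with countable sets $E$ of edges and $V$ of vertices. Loops and multiple edges may occur. An edge $e$ is an interval $I_e=(0,l(e))$, and $\dd$ is the path metric. We work in $\bigoplus_e L^2(I_e)$, with scalar product linear in the first argument. Multiplication by the indicator function of the edge $e$ is denoted by $\chi_e$.

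\begin{assumption}\label{ass:geom}
There are positive constants $u,U,c_{\mathrm p},d$ such that $u\le l(e)\le U$ for all edges and, for all $v\in V$ and $r\ge u$, the edges meeting the ball of radius $r$ around $v$ have total length at most $c_{\mathrm p}r^d$.
\end{assumption}

In particular $d\ge1$ and the vertex degrees $d_v$ are bounded. The letters $e,x,y$ always denote edges, and $\dd(x,y)$ is the distance of the midpoints. For given $x$, at most $c_{\mathrm p}(r+U)^d/u$ edges satisfy $\dd(x,e)\le r$. Hence
\begin{equation}\label{eq:sum}
\sum_{e}\ee^{-\gamma\dd(x,e)}=\int_0^\infty\#\{e:\dd(x,e)\le r/\gamma\}\,\ee^{-r}\,dr\le C\gamma^{-d},\qquad 0<\gamma\le1.
\end{equation}

\subsection{Boundary conditions}

Let $\tr_vf\in\mathbb C^{d_v}$ be the vector of boundary values of $f$ at $v$, and $\str_vf'$ the vector of derivatives taken into the edges. At each vertex we are given an orthogonal projection $P_v$ in $\mathbb C^{d_v}$ and a self-adjoint operator $L_v\ge-S$ in $\ker P_v$, where $S$ does not depend on $v$. The Laplacian is defined by the following known result, see \cite{LSV14} and, for uniformly bounded $L_v$, \cite{Kuc04}.

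\begin{theorem}\label{thm:sa}
The operator $H^{P,L}f=-f''$, defined on all $f\in\bigoplus_eW^{2,2}(I_e)$ with $P_v\tr_vf=0$ and $L_v\tr_vf=(1-P_v)\str_vf'$ for every $v$, is self-adjoint and bounded below. Its quadratic form is
\[
\hh[f]=\|f'\|^2+\sum_v\langle L_v\tr_vf,\tr_vf\rangle .
\]
The form domain consists of all $f\in\bigoplus_eW^{1,2}(I_e)$ for which $P_v\tr_vf=0$ for every $v$ and the sum converges absolutely.
\end{theorem}

\subsection{The random operator}\label{sub:op}

\begin{assumption}\label{ass:pot}
Each single site potential $\nu_e$ vanishes outside the edge $e$ and satisfies $0<c_-\le\nu_e\le c_+$ on it. The probability measure $\mu$ is supported in a compact interval $[q_-,q_+]$ and has a density bounded by $c_\varrho$. For some $\tau>d/2$,
\begin{equation}\label{eq:disorder}
\mu([q_-,q_-+h])\le h^\tau\qquad\text{for all small }h>0.
\end{equation}
\end{assumption}

We equip $\Omega=[q_-,q_+]^E$ with $\PP=\bigotimes_e\mu$ and set
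\[
H(\omega)=H^{P,L}+\sum_e\omega_e\nu_e,\qquad
\sigma_0=\inf\sigma\Big(H^{P,L}+\sum_eq_-\nu_e\Big).
\]
The form of $H(\omega)$ is $\hh_\omega$. Changing one coupling constant changes $H(\omega)$ by at most $\kappa:=c_+(q_+-q_-)$ in norm. Unless stated otherwise, $z=\lambda+i\ep$ with $\sigma_0\le\lambda\le\sigma_0+1$ and $0<\ep\le1$. We write
\begin{equation}\label{eq:G}
R(z)=(H(\omega)-z)^{-1},\qquad G(x,y)=G_\omega(x,y;z)=\|\chi_xR(z)\chi_y\|.
\end{equation}
If $\omega$ converges coordinatewise, then the potential and hence the resolvent converge strongly. So $G$ is lower semicontinuous in $(\omega,z)$, and spectral measures depend measurably on $\omega$.

We fix once and for all an exponent $s\in(0,1)$ with
\begin{equation}\label{eq:s}
2\tau(1-s)>d.
\end{equation}
Constants $C$ may change from line to line. They depend only on $s$, $\sigma_0$ and the constants in the two assumptions.

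The edges are one-dimensional, and we use this through the next lemma.

\begin{lemma}\label{lem:compact}
Let $\mathcal K_e$ be the set of all $\chi_e\psi$ with $\psi\in\dom(H^{P,L})$, $\|\chi_e\psi\|\le1$ and $\|(H(\omega)-z)\psi\|\le1$ for some $\omega$ and $z$. For each $\delta>0$ there is a number $N$, independent of $e$, such that $\mathcal K_e$ is covered by $N$ sets of $L^2$-diameter at most $\delta$.
\end{lemma}

\begin{proof}
On $I_e$ we have $\psi''=(\omega_e\nu_e-z)\psi-(H(\omega)-z)\psi$, so $\|\chi_e\psi''\|\le C$. The unitary dilation $L^2(I_e)\to L^2(0,1)$ therefore maps $\mathcal K_e$ into the set $\{f:\|f\|\le1,\ \|f''\|\le CU^2\}$. This set is bounded in $W^{2,2}(0,1)$ and thus precompact in $L^2(0,1)$.
\end{proof}

\section{Agmon estimate}\label{sec:agmon}

Let $0<a\le1$. We call an edge $e$ \emph{low} if $c_-(\omega_e-q_-)<3a^2$.

\begin{lemma}\label{lem:agmon}
If $\lambda\le\sigma_0+a^2$, then for all $\omega$ and all edges $x,y$
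\[
G(x,y)\le\ee^{U}\Big(a^{-2}\ee^{-a\dd(x,y)}+3\sum_{e\text{ low}}\ee^{-a\dd(x,e)}G(e,y)\Big).
\]
\end{lemma}

\begin{proof}
Let $\chi_{\mathrm{low}}=\sum_{e\text{ low}}\chi_e$. By the definition of $\sigma_0$,
\begin{equation}\label{eq:lower}
\hh_\omega[f]\ge(\sigma_0+3a^2)\|f\|^2-3a^2\|\chi_{\mathrm{low}}f\|^2 .
\end{equation}
Let $w=\ee^{-a\dd(\cdot,m)}$, where $m$ is the midpoint of $x$. Then $0<w\le1$ and $|w'|\le aw$. Since $\tr_v(wf)=w(v)\tr_vf$, multiplication by $w$ preserves the form domain, and
\begin{equation}\label{eq:ims}
\re\hh_\omega[f,w^2f]=\hh_\omega[wf]-\|w'f\|^2 .
\end{equation}
Indeed, the vertex terms and the potential terms on the two sides coincide, and the derivative terms agree by the product rule.

Let $g=\chi_yg$ have norm one and put $\psi=R(z)g$. By \eqref{eq:ims} and \eqref{eq:lower},
\begin{align*}
\|wg\|\,\|w\psi\|\ge\re\langle g,w^2\psi\rangle
&=\hh_\omega[w\psi]-\|w'\psi\|^2-\lambda\|w\psi\|^2\\
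&\ge a^2\|w\psi\|^2-3a^2\|\chi_{\mathrm{low}}w\psi\|\,\|w\psi\|.
\end{align*}
Hence
\[
\|\chi_xw\psi\|\le\|w\psi\|\le a^{-2}\|wg\|+3\sum_{e\text{ low}}\|\chi_ew\psi\|.
\]
On any edge $e$ the ratio of $w$ to $\ee^{-a\dd(x,e)}$ lies in $[\ee^{-U/2},\ee^{U/2}]$, and $\|\chi_e\psi\|\le G(e,y)$. Taking the supremum over $g$ gives the claim.
\end{proof}

\section{Averaging over one coupling constant}\label{sec:avg}

In this section we fix an edge $e$ and all coupling constants except $t=\omega_e$, and we write $H_t$, $R_t$, $G_t$. The constants do not depend on $e$, on $z$ or on the fixed couplings.

The idea of the first lemma is that resonant states for well separated values of $t$ are almost orthogonal on $e$, while by compactness there is room for only boundedly many such states.

\begin{lemma}[Weak $L^1$ bound]\label{lem:weak}
For all $T>0$ we have $\mu\{t:G_t(e,e)>T\}\le C/T$.
\end{lemma}

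\begin{proof}
We may assume $T\ge1$. Let $\mathcal T=\{t\in[q_-,q_+]:G_t(e,e)>T\}$. For each $t\in\mathcal T$ choose $g_t=\chi_eg_t$ such that $\psi_t=R_t(z)g_t$ satisfies
\[
\|\chi_e\psi_t\|=1,\qquad\|g_t\|\le1/T .
\]
For $t,t'\in\mathcal T$ we compute $\langle H_t\psi_t,\psi_{t'}\rangle-\langle\psi_t,H_{t'}\psi_{t'}\rangle$ in two ways and obtain
\[
(t-t')\langle\nu_e\psi_t,\psi_{t'}\rangle=\langle g_t,\psi_{t'}\rangle-\langle\psi_t,g_{t'}\rangle+2i\ep\langle\psi_t,\psi_{t'}\rangle .
\]
The first two terms on the right have modulus at most $1/T$ each. The case $t'=t$ thus gives $\ep\|\psi_t\|^2\le1/T$, and then the Cauchy--Schwarz inequality gives in general
\begin{equation}\label{eq:orth}
|t-t'|\,|\langle\nu_e\psi_t,\psi_{t'}\rangle|\le4/T .
\end{equation}
All $\chi_e\psi_t$ lie in $\mathcal K_e$. By lemma \ref{lem:compact} we can cover $\mathcal K_e$ by $N$ sets of diameter at most $\delta=c_-/(2c_+)$. If $\chi_e\psi_t$ and $\chi_e\psi_{t'}$ lie in the same set, then
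\[
|\langle\nu_e\psi_t,\psi_{t'}\rangle|\ge\langle\nu_e\psi_t,\psi_t\rangle-c_+\delta\ge c_-/2,
\]
so $|t-t'|\le8/(c_-T)$ by \eqref{eq:orth}. Thus $\mathcal T$ is covered by $N$ intervals of this length, and $\mu(\mathcal T)\le8Nc_\varrho/(c_-T)$.
\end{proof}

\begin{lemma}[Decoupling]\label{lem:dec}
For every Borel set $A\subset[q_-,q_+]$ and every edge $y$,
\[
\int_AG_t(e,y)^s\,d\mu(t)\le C\mu(A)^{1-s}\int G_{t'}(e,y)^s\,d\mu(t').
\]
\end{lemma}

\begin{proof}
The resolvent identity $R_t=R_{t'}+(t'-t)R_t\nu_eR_{t'}$ gives
\[
G_t(e,y)^s\le\big(1+\kappa^sG_t(e,e)^s\big)\,G_{t'}(e,y)^s .
\]
Integrate over all $t'$ and over $t\in A$, and note that by lemma \ref{lem:weak}
\[
\int_AG_t(e,e)^s\,d\mu(t)\le\int_0^\infty sT^{s-1}\min\{\mu(A),C/T\}\,dT\le C\mu(A)^{1-s}.\qedhere
\]
\end{proof}

The last lemma is standard \cite{KS87,CH94}. We include a proof.

\begin{lemma}[Spectral averaging]\label{lem:avg}
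Let $\varphi=\chi_e\varphi$ and let $Z\subset\mathbb R$ be a Borel set of Lebesgue measure zero. Then $\ind_Z(H_t)\varphi=0$ for $\mu$-almost every $t$.
\end{lemma}

\begin{proof}
Here we allow complex $t$ and any $z=\lambda+i\ep$ with $\ep>0$. For $\im t\le0$ the operator $H_t-z$ has imaginary part at most $-\ep$, so its inverse exists and has norm at most $1/\ep$. Thus $\Phi(t)=\langle R_t(z)\varphi,\varphi\rangle$ is bounded and holomorphic on the closed lower half plane. With $\psi=R_{-i}(z)\varphi$ we have
\[
c_-\|\chi_e\psi\|^2\le\langle\nu_e\psi,\psi\rangle+\ep\|\psi\|^2=\im\Phi(-i)\le\|\chi_e\psi\|\,\|\varphi\|,
\]
and therefore $\im\Phi(-i)\le\|\varphi\|^2/c_-$. For real $t$ let $\rho_t$ be the spectral measure of $H_t$ and $\varphi$, and put $\bar\rho=\int_{\mathbb R}\rho_t\,\frac{dt}{\pi(1+t^2)}$. Poisson's formula gives
\[
\im\Phi(-i)=\int_{\mathbb R}\frac{\im\Phi(t)\,dt}{\pi(1+t^2)}
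=\int\frac{\ep\,d\bar\rho(\xi)}{(\xi-\lambda)^2+\ep^2}\ge\frac{\bar\rho([\lambda-\ep,\lambda+\ep])}{2\ep}.
\]
So $\bar\rho$ is bounded by a multiple of Lebesgue measure. Hence $\rho_t(Z)=0$ for Lebesgue almost every $t$, and $\mu$ has a density.
\end{proof}

\section{Decay of fractional moments}\label{sec:fm}

\begin{proposition}\label{prop:fm}
There is an $a\in(0,1]$ such that for all $\lambda\in[\sigma_0,\sigma_0+a^2]$, all $0<\ep\le1$ and all edges $x,y$
\[
\EE\,G(x,y)^s\le Ca^{-2s}\,\ee^{-sa\dd(x,y)/2}.
\]
\end{proposition}

\begin{proof}
Fix $y$ and $z$. Put $\gamma=sa/2$ and $F(x)=\EE\,G(x,y)^s$, so that $F\le\ep^{-s}$. For small $a$, an edge is low with probability at most $(3a^2/c_-)^\tau$ by \eqref{eq:disorder}. Integrating lemma \ref{lem:dec} over the other couplings, we get
\[
\EE\big(\ind_{\{e\text{ low}\}}G(e,y)^s\big)\le Ca^{2\tau(1-s)}F(e).
\]
Now raise lemma \ref{lem:agmon} to the power $s$, use $(\sum b_j)^s\le\sum b_j^s$ and take expectations:
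\[
F(x)\le Ca^{-2s}\ee^{-2\gamma\dd(x,y)}+Ca^{2\tau(1-s)}\sum_e\ee^{-2\gamma\dd(x,e)}F(e).
\]
We multiply by $\theta_n(x)=\min\{n,\ee^{\gamma\dd(x,y)}\}$ and use $\theta_n(x)\le\ee^{\gamma\dd(x,e)}\theta_n(e)$ and \eqref{eq:sum}. For the finite number $M_n=\sup_x\theta_n(x)F(x)$ this yields
\[
M_n\le Ca^{-2s}+Ca^{2\tau(1-s)-d}M_n .
\]
By \eqref{eq:s} we can choose $a$, independently of $y$, $z$ and $n$, so that $Ca^{2\tau(1-s)-d}\le\frac12$. Then $M_n\le2Ca^{-2s}$, and we let $n\to\infty$.
\end{proof}

\section{Spectral localization}\label{sec:loc}

From now on $a$ is the number from proposition \ref{prop:fm}, and $I=[\sigma_0,\sigma_0+a^2]$.

\begin{definition}
For an edge $y$ and $\omega\in\Omega$, the exceptional set $Z_y(\omega)$ consists of all $\lambda\in I$ which are eigenvalues of $H(\omega)$ or satisfy
\begin{equation}\label{eq:exc}
\liminf_{n\to\infty}\ \sup_x\ \ee^{a\dd(x,y)/4}\,G_\omega(x,y;\lambda+i/n)=\infty .
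\end{equation}
\end{definition}

By the spectral theorem,
\begin{equation}\label{eq:atom}
-i\ep R(\lambda+i\ep)\to\ind_{\{\lambda\}}(H(\omega))\qquad\text{strongly as }\ep\downarrow0 .
\end{equation}
Together with the semicontinuity of $G$ this shows that $\{(\omega,\lambda):\lambda\in Z_y(\omega)\}$ is a Borel set. The next statement is deterministic.

\begin{proposition}\label{prop:det}
Let $\omega,\hat\omega\in\Omega$ agree outside the edge $y$, and let $\lambda\in I\setminus Z_y(\hat\omega)$.
\begin{enumerate}
\item There is a $K<\infty$ such that all $\psi\in\ker(H(\omega)-\lambda)$ and all edges $x$ satisfy
\[
\|\chi_x\psi\|\le K\ee^{-a\dd(x,y)/4}\|\chi_y\psi\|.
\]
\item If $\|(H(\omega)-\lambda-i\ep)^{-1}\varphi\|\to\infty$ as $\ep\downarrow0$ for some $\varphi=\chi_y\varphi$, then $\lambda$ is an eigenvalue of $H(\omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $H=H(\omega)$, and let $R$ and $\hat R$ be the resolvents of $H$ and $H(\hat\omega)$. Since \eqref{eq:exc} fails for $\hat\omega$, there are $z_n=\lambda+i\ep_n$ with $\ep_n\downarrow0$ and constants $K_1,K_2$ such that
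\begin{equation}\label{eq:hat}
\|\chi_x\hat R(z_n)\chi_y\|\le K_1\ee^{-a\dd(x,y)/4},\qquad\|\hat R(z_n)\chi_y\|\le K_2 .
\end{equation}
The second bound follows from the first by \eqref{eq:sum}. Every $\psi\in\dom(H)$ satisfies
\begin{equation}\label{eq:rep}
\psi=\hat R(z_n)(H-z_n)\psi+(\hat\omega_y-\omega_y)\hat R(z_n)\nu_y\psi .
\end{equation}

1. If $H\psi=\lambda\psi$, the first term on the right is $-i\ep_n\hat R(z_n)\psi$. It tends to zero by \eqref{eq:atom}, because $\lambda$ is not an eigenvalue of $H(\hat\omega)$. So \eqref{eq:hat} gives the claim with $K=\kappa K_1$.

2. Let $\psi_n=R(z_n)\varphi/\|R(z_n)\varphi\|$. Then $g_n=(H-z_n)\psi_n$ is supported on $y$ and tends to zero. By \eqref{eq:rep} and \eqref{eq:hat},
\[
1=\|\psi_n\|\le K_2\big(\|g_n\|+\kappa\|\chi_y\psi_n\|\big),
\]
so $\liminf_n\|\chi_y\psi_n\|>0$. Along a subsequence, $\psi_n$ converges weakly to some $\psi$ and, by lemma \ref{lem:compact}, $\chi_y\psi_n$ converges in norm. Hence $\psi\ne0$. Moreover $H\psi_n=z_n\psi_n+g_n$ converges weakly to $\lambda\psi$. The graph of $H$ is weakly closed, so $\psi\in\dom(H)$ and $H\psi=\lambda\psi$.
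\end{proof}

We arrive at the main result.

\begin{theorem}\label{thm:main}
Let $\Gamma$ satisfy assumption \ref{ass:geom}, let $H^{P,L}$ be any Laplacian as in theorem \ref{thm:sa}, and let the potential satisfy assumption \ref{ass:pot}. Fix an edge $o$. There is an $a>0$ such that almost surely the spectrum of $H(\omega)$ in $I=[\sigma_0,\sigma_0+a^2]$ is pure point, and for every eigenfunction $\psi$ with eigenvalue in $I$ there is a $K_\psi<\infty$ with
\[
\|\chi_x\psi\|\le K_\psi\,\ee^{-a\dd(x,o)/4}\qquad\text{for all }x\in E.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the exceptional sets carry no spectral weight.}
Fix an edge $y$. For $\lambda\in I$, proposition \ref{prop:fm} and \eqref{eq:sum} give
\[
\EE\Big(\sup_x\ee^{a\dd(x,y)/4}G_\omega(x,y;\lambda+i/n)\Big)^s\le Ca^{-2s}\sum_x\ee^{-sa\dd(x,y)/4}<\infty,
\]
uniformly in $n$. By Fatou's lemma, \eqref{eq:exc} has probability zero for each $\lambda$. As $H(\omega)$ has at most countably many eigenvalues, Fubini's theorem shows that $Z_y(\omega)$ is a Lebesgue null set for almost every $\omega$.

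Let $\omega^y$ be $\omega$ with $\omega_y$ replaced by a fixed number $t_y\in[q_-,q_+]$. By Fubini's theorem again, we can choose $t_y$ so that $Z_y(\omega^y)$ is a null set for almost every $\omega$. This set does not depend on $\omega_y$. We may therefore apply lemma \ref{lem:avg} to each vector of an orthonormal basis of $L^2(I_y)$, and find that almost surely
\begin{equation}\label{eq:null}
\ind_{Z_y(\omega^y)}(H(\omega))\,\chi_y=0 .
\end{equation}
There are countably many edges, so almost every $\omega$ satisfies \eqref{eq:null} for all $y$. We fix such an $\omega$.

\emph{Step 2: pure point spectrum.}
Let $\varphi=\chi_y\varphi$, and let $\rho$ be its spectral measure for $H(\omega)$. As $\ep\downarrow0$,
\[
\|R(\lambda+i\ep)\varphi\|^2\uparrow J(\lambda):=\int\frac{d\rho(\xi)}{(\xi-\lambda)^2}\in[0,\infty].
\]
We have $J=\infty$ at $\rho$-almost every point of $I$. To see this, cut $I$ into $n$ intervals of length at most $1/n$. Each interval containing a point with $J\le k$ has $\rho$-measure at most $k/n^2$. Thus $\rho(I\cap\{J\le k\})\le k/n$ for all $n$ and $k$.

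By \eqref{eq:null} we also have $\rho(Z_y(\omega^y))=0$. So part 2 of proposition \ref{prop:det} shows that $\rho$-almost every $\lambda\in I$ is an eigenvalue of $H(\omega)$. Hence $\ind_I(H(\omega))\varphi$ lies in the closed span of the eigenfunctions. The functions $\varphi$ supported on single edges span a dense subspace, so the spectrum in $I$ is pure point.

\emph{Step 3: decay.}
Let $\psi\ne0$ be an eigenfunction with eigenvalue $\lambda\in I$, and choose $y$ with $\chi_y\psi\ne0$. If $\lambda$ belonged to $Z_y(\omega^y)$, the adjoint of \eqref{eq:null} would give $\chi_y\psi=\chi_y\ind_{Z_y(\omega^y)}(H(\omega))\psi=0$. So part 1 of proposition \ref{prop:det} applies, and the triangle inequality lets us replace $y$ by $o$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm:main} contains \cite[Theorem 11.4]{Sch12}. The hypotheses there imply ours, since $\frac{3d}2-1\ge\frac d2$ for $d\ge1$. The interval there is written as $[\sigma_0,\sigma_0+\frac12r_0^{\beta-2}]$ with $\beta<2$ and a sufficiently large radius $r_0$, and for large $r_0$ it lies in $I$. Decay is measured there by $L^2$-norms on balls of radius $20U$. These contain a bounded number of edges, so our estimate implies polynomial decay of every order.
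\item By part 1 of proposition \ref{prop:det}, restriction to a suitable edge is injective on each eigenspace. Thus almost surely all eigenvalues in $I$ have multiplicity at most two.
\end{enumerate}
\end{remark}

\section{Explanations and an example}

The boundary conditions enter the estimates only through \eqref{eq:ims}, and the growth of the graph only through \eqref{eq:sum}. No covering of the graph is needed, which removes the obstacle to exponential decay described in \cite[Remark 10.9]{Sch12}. The condition $\tau>d/2$ has a direct meaning. The weight in lemma \ref{lem:agmon} sees at most of order $a^{-d}$ edges, and each of them is low with probability $O(a^{2\tau})$, so typically it sees no low edge at all.

Lemma \ref{lem:compact} has no analogue for cubes in higher dimensions, where solutions can concentrate at the boundary. For this reason the proof of lemma \ref{lem:weak} does not replace the methods of \cite{AENSS06,BNSS06} on $\mathbb R^d$.

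No ergodicity is assumed, so $H(\omega)$ need not have spectrum in $I$, see \cite[Example 12.1]{Sch12}. In the following homogeneous case it does.

\begin{example}
Take a Cayley graph of the discrete Heisenberg group, for which $d=4$, with unit edge lengths, Kirchhoff conditions and $\nu_e=1$ on $e$. Let $\mu$ have density $3t^2$ on $[0,1]$. Then $\tau=3$, so theorem \ref{thm:main} applies, whereas \cite{Sch12} requires $\tau>5$. Here $\sigma_0=0$, and the usual argument with Weyl sequences shows that the spectrum almost surely contains $[0,1]$. So eigenvalues with exponentially decaying eigenfunctions are dense in $I$.
\end{example}

\begin{thebibliography}{AENSS06}
\small

\bibitem[Agm82]{Agm82} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem[Aiz94]{Aiz94} M. Aizenman, Localization at weak disorder: some elementary bounds, \emph{Rev. Math. Phys.} 6 (1994), 1163--1182.

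\bibitem[AENSS06]{AENSS06} M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker, G. Stolz, Moment analysis for localization in random Schr\"odinger operators, \emph{Invent. Math.} 163 (2006), 343--413.

\bibitem[AM93]{AM93} M. Aizenman, S. Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, \emph{Comm. Math. Phys.} 157 (1993), 245--278.

\bibitem[And58]{And58} P. W. Anderson, Absence of diffusion in certain random lattices, \emph{Phys. Rev.} 109 (1958), 1492--1505.

\bibitem[BNSS06]{BNSS06} A. Boutet de Monvel, S. Naboko, P. Stollmann, G. Stolz, Localization near fluctuation boundaries via fractional moments and applications, \emph{J. Anal. Math.} 100 (2006), 83--116.

\bibitem[CH94]{CH94} J.-M. Combes, P. D. Hislop, Localization for some continuous, random Hamiltonians in $d$-dimensions, \emph{J. Funct. Anal.} 124 (1994), 149--180.

\bibitem[EHS07]{EHS07} P. Exner, M. Helm, P. Stollmann, Localization on a quantum graph with a random potential on the edges, \emph{Rev. Math. Phys.} 19 (2007), 923--939.

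\bibitem[FS83]{FS83} J. Fr\"ohlich, T. Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy, \emph{Comm. Math. Phys.} 88 (1983), 151--184.

\bibitem[GS19]{GS19} A. Y. Gordon, O. Safronov, A real-analytic proof of the Simon--Wolff theorem, preprint, University of North Carolina at Charlotte, 2019.

\bibitem[HP09]{HP09} P. D. Hislop, O. Post, Anderson localization for radial tree-like random quantum graphs, \emph{Waves Random Complex Media} 19 (2009), 216--261.

\bibitem[How87]{How87} J. S. Howland, Perturbation theory of dense point spectra, \emph{J. Funct. Anal.} 74 (1987), 52--80.

\bibitem[KP08]{KP08} F. Klopp, K. Pankrashkin, Localization on quantum graphs with random vertex couplings, \emph{J. Stat. Phys.} 131 (2008), 651--673.

\bibitem[KP09]{KP09} F. Klopp, K. Pankrashkin, Localization on quantum graphs with random edge lengths, \emph{Lett. Math. Phys.} 87 (2009), 99--114.

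\bibitem[KS87]{KS87} S. Kotani, B. Simon, Localization in general one-dimensional random systems II, \emph{Comm. Math. Phys.} 112 (1987), 103--119.

\bibitem[Kuc04]{Kuc04} P. Kuchment, Quantum graphs I. Some basic structures, \emph{Waves Random Media} 14 (2004), S107--S128.

\bibitem[LSV14]{LSV14} D. Lenz, C. Schubert, I. Veseli\'c, Unbounded quantum graphs with unbounded boundary conditions, \emph{Math. Nachr.} 287 (2014), 962--979.

\bibitem[MS26]{MS26} S. Molchanov, O. Safronov, Localization on the quantum graph connecting the points of the lattice $\mathbb Z^d$, \emph{J. Spectr. Theory} 16 (2026), 571--600.

\bibitem[Sab14]{Sab14} M. Sabri, Anderson localization for a multi-particle quantum graph, \emph{Rev. Math. Phys.} 26 (2014), 1350020.

\bibitem[Sch12]{Sch12} C. Schubert, Localization for quantum graphs with a random potential, arXiv:1208.6278.

\bibitem[SWZ26]{SWZ26} L. Shou, W. Wang, S. Zhang, Edge localization and Lifshitz tails for graphs with Ahlfors regular volume growth, arXiv:2604.01584.

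\bibitem[SW86]{SW86} B. Simon, T. Wolff, Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians, \emph{Comm. Pure Appl. Math.} 39 (1986), 75--90.

\end{thebibliography}

\end{document}
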